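\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ok}{{\overline{K}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\title{Upper and lower bounds for the number of weighted blow-ups\\
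computing the minimal log discrepancy\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ishii conjectured that the minimal log discrepancy of an $\bR$-ideal on a smooth $N$-fold is computed by a prime divisor obtained by at most $N-1$ weighted blow-ups. She proved this for $N=3$ and ``general'' ideals. We obtain the bound $N-1$ in every dimension and every characteristic under a generality condition of the same kind. The bound improves to $\max\{1,N-1-\lfloor\mld\rfloor\}$ for log canonical pairs. For divisors with linearly non-degenerate centers, no condition on the ideal is needed. Conversely, we construct pairs that require $\lfloor\sqrt N\rfloor$ weighted blow-ups.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic. Let $A$ be a smooth variety of dimension $N\geq2$ and $0\in A$ a closed point. An $\bR$-ideal is a formal product $\fa=\prod_i\fa_i^{e_i}$ of finitely many non-zero ideals with positive real exponents.

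The minimal log discrepancy $\mld(0;A,\fa)$ is an infimum over all prime divisors centered at $0$. One would like to know how simple the divisors that matter can be. For surfaces the answer is due to Kawakita in characteristic $0$ and to Ishii in positive characteristic.

\begin{thm}[\cite{K1}, \cite{I2}]
If $N=2$, a single weighted blow-up produces a prime divisor computing $\mld(0;A,\fa)$.
\end{thm}

For $N=3$ one weighted blow-up is no longer enough, and Ishii proposed the following.

\begin{conj}[{\cite[Conjectures 1.3 and 1.4]{I1}}]\label{conj}
\leavevmode
\begin{enumerate}
\item[(1)] Given a prime divisor $E$ over $A$ centered at $0$, one can obtain by at most $N-1$ weighted blow-ups a prime divisor $F$ centered at $0$ such that $a(F;A,\fa)\leq a(E;A,\fa)$ whenever $a(E;A,\fa)\geq0$.
\item[(2)] Some prime divisor computing $\mld(0;A,\fa)$ is obtained by at most $N-1$ weighted blow-ups.
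\end{enumerate}
\end{conj}

This is a counterpart of the boundedness conjecture of Musta\c{t}\u{a} and Nakamura \cite{MN}, which Kawakita \cite{K2} proved for smooth threefolds in characteristic $0$. The difference is that here the bound does not depend on the exponents. A second motivation is Ishii's program of comparing discrepancies in characteristics $p$ and $0$ \cite{I3}.

The main result of \cite{I1} treats $N=3$ for ``general'' ideals. Generality there asks the transform of the ideal to have order at most one along a curve of lowest degree that contains the center of $E$ on an exceptional divisor. The proof uses B\'ezout's theorem on weighted projective planes to list the possible weights, and so is particular to dimension three.

We replace that curve by the \emph{linear span} of the center. Roughly speaking, $\fa$ is general for $E$ if its transforms are log canonical at the generic points of these spans, along a certain sequence of weighted blow-ups attached to $E$ (Definition~\ref{general}).

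\begin{thm}\label{main}
Let $N\geq2$ be arbitrary. Let $E$ be a prime divisor over $A$ centered at $0$, and let $\fa$ be general for $E$ with $a:=a(E;A,\fa)\geq0$. Then there is a prime divisor $F$ centered at $0$, obtained by at most
$$\max\{1,\ N-1-\lfloor a\rfloor\}$$
weighted blow-ups, such that $a(F;A,\fa)\leq a(E;A,\fa)$.
\end{thm}

\begin{cor}\label{maincor}
Conjecture~\ref{conj}(2) holds for general pairs in every dimension. If such a pair has $\mld(0;A,\fa)\geq N-1-n$ for an integer $1\leq n\leq N-1$, then $n$ weighted blow-ups suffice.
\end{cor}

For $N=3$ these are the two bounds of \cite{I1}: two blow-ups, and one if the mld is at least $1$. Our blow-ups differ from the squeezed blow-ups used there, so the two notions of generality are analogous but not identical.

We call $E$ \emph{non-degenerate} if each center spans the whole of its ambient linear space. For such divisors, and for one further class, the conjecture holds with no condition on the ideal.

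\begin{thm}\label{uniform}
Let $E$ be a prime divisor over $A$ centered at $0$.
\begin{enumerate}
\item[(i)] If $E$ is non-degenerate, then Conjecture~\ref{conj}(1) holds for $E$.
\item[(ii)] Suppose that the center of $E$ on the usual blow-up of $0$ is a hypersurface of degree $d$ in $\bP^{N-1}$. Then the statement of Conjecture~\ref{conj}(1) holds for $E$ with $\max\{1,\,1+\lceil\log_2(N/d)\rceil\}$ in place of $N-1$.
\end{enumerate}
\end{thm}

A linear bound survives if generality is imposed only at the steps where the dimension of the center does not grow. We call such ideals \emph{weakly general}.

\begin{thm}\label{weak}
If $\fa$ is weakly general for $E$ and $a(E;A,\fa)\geq0$, then the conclusion of Theorem~\ref{main} holds with at most $2N-3$ weighted blow-ups.
\end{thm}

In the other direction, the number of blow-ups must grow at least like $\sqrt N$, however the coordinates and weights are chosen.

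\begin{thm}\label{lower}
For every $N\geq4$ there is a general pair $(\bA^N,\fa)$ with $\mld(0;\bA^N,\fa)=0$ such that no prime divisor computing the mld is obtained by fewer than $\lfloor\sqrt N\rfloor$ weighted blow-ups.
\end{thm}

We do not prove Conjecture~\ref{conj} in full. The case not covered is that of a degenerate divisor together with a non-general ideal.

The number $N-1$ arises as follows. We may assume that $\fa$ has order at most $N$. By the argument of \cite{K1} and \cite{I1}, until a suitable $F$ appears, the transform of $\fa$ on the last exceptional divisor is not log canonical at the center of $E$. Its order there is therefore greater than $1$. The new point is that \emph{each general step lowers this order by at least $1$}, even though the exponents are arbitrary real numbers.

Section 2 recalls the facts on log discrepancies that we need. Section 3 proves the statement on cones which is responsible for the drop of the order. Section 4 constructs the blow-ups and defines generality. The theorems are proved in Section 5.

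\section{Preliminaries}

In this section $X$ is a smooth variety over an algebraically closed field and $\fb=\prod\fb_i^{e_i}$ is an $\bR$-ideal on $X$. Values and orders of $\fb$ are defined by linearity, for example $\ord_P\fb=\sum e_i\ord_P\fb_i$. Pull-backs and restrictions are taken factor by factor.

\begin{defn}
Let $G$ be a prime divisor over $X$, with valuation $v_G$ and with coefficient $k_G=k_{G/X}$ in the relative canonical divisor. Its \emph{log discrepancy} is
$$a(G;X,\fb)=k_G+1-v_G(\fb).$$
The word \emph{center} refers both to the closed image of $G$ in $X$ and to its generic point. A \emph{non-lc center} is the center of a divisor with negative log discrepancy. The pair is \emph{log canonical} (lc) at a point $P$, closed or not, if no non-lc center contains $P$.

The infimum of $a(G;X,\fb)$ over the divisors centered at $0$ is $\mld(0;X,\fb)$. If $\dim X\geq2$, it is either non-negative or $-\infty$. A divisor centered at $0$ \emph{computes} the mld if it attains the infimum in the first case, and if it has negative log discrepancy in the second.
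\end{defn}

We use inversion of adjunction in the following form. See \cite{EMY} and \cite{EM} for characteristic $0$, and \cite{IR} for arbitrary characteristic.

\begin{thm}\label{IA}
Let $D\subset X$ be a smooth prime divisor with ideal $I_D$ such that $\fb_i\cO_D\neq0$ for all $i$. If $(D,\fb\cO_D)$ is lc at $P\in D$, then $(X,I_D\cdot\fb)$ is lc at $P$.
\end{thm}

\begin{cor}\label{restrict}
\leavevmode
\begin{enumerate}
\item[(i)] Let $S\subset X$ be a smooth subvariety with $\fb_i\cO_S\neq0$ for all $i$. If $(X,\fb)$ is not lc at a closed point $x\in S$, then neither is $(S,\fb\cO_S)$.
\item[(ii)] If $\ord_P\fb\leq1$, then $(X,\fb)$ is lc at $P$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem~\ref{IA} along a local flag of smooth subvarieties from $S$ to $X$. For (ii), take a general closed point $x$ of $\overline{\{P\}}$ and a general smooth curve $S$ through $x$. Then $\ord_x\fb\cO_S=\ord_P\fb\leq1$, so $(S,\fb\cO_S)$ is lc at $x$, and (i) applies.
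\end{proof}

The next lemma comes from \cite{K1} and \cite[Lemma 5.2]{I1}.

\begin{lem}\label{compare}
Let $X'\to X$ be a birational morphism from a smooth variety, not necessarily proper, and let $D\subset X'$ be a smooth prime divisor. Let $G$ be a prime divisor over $X$ that has a center $Q\in D$ on $X'$. Assume that no exceptional divisor other than $D$ contains $Q$. Write $\fb\cO_{X'}=I_D^{v_D(\fb)}\cdot\fb'$. If
$$a(D;X,\fb)\geq0\quad\text{and}\quad a(D;X,\fb)>a(G;X,\fb),$$
then $(D,\fb'\cO_D)$ is not lc at $Q$. In particular $\ord_Q\fb'\cO_D>1$.
\end{lem}

\begin{proof}
Since $k_{G/X}=k_{G/X'}+k_{D/X}\,v_G(I_D)$, we have
$$a(G;X,\fb)=a(G;X',I_D\cdot\fb')+v_G(I_D)\cdot a(D;X,\fb).$$
As $v_G(I_D)\geq1$, the first term on the right is negative. Apply Theorem~\ref{IA} and Corollary~\ref{restrict}(ii).
\end{proof}

\section{Weighted blow-ups and cones}

We abbreviate ``regular system of parameters'' to RSP.

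\begin{defn}\label{wbu}
Let $x_1,\ldots,x_n$ be an RSP of a regular local ring $R$, and let $w_1,\ldots,w_n$ be positive integers with greatest common divisor $1$. Let $\mathcal I_l$ be the ideal generated by the monomials of weight at least $l$. The \emph{weighted blow-up} is the morphism $\Proj\bigoplus_l\mathcal I_l\to\Spec R$.

A prime divisor over $A$ is \emph{obtained by $n$ weighted blow-ups} if its valuation is induced by the last exceptional divisor of a chain of $n$ weighted blow-ups. The first is made at $0$. Each later one is made at a point of the preceding exceptional divisor, closed or not, at which the blown-up space is regular.

Following \cite{I1}, before each blow-up we allow the local ring to be replaced by $\ok[[x_1,\ldots,x_n]]$, where $K[[x_1,\ldots,x_n]]$ is its completion. Our upper bounds do not use this freedom. The lower bound holds even when it is used.
\end{defn}

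The first lemma is needed for the lower bound.

\begin{lem}\label{forced}
Let $v$ be a valuation centered at the maximal ideal $\fm$ of a regular local ring. Suppose that $v$ is constant on $\fm\setminus\fm^2$. If the center of $v$ on a weighted blow-up is a regular point, then all the weights are $1$.
\end{lem}

\begin{proof}
Suppose not. Let $M>1$ be the largest weight and put $J=\{j\mid w_j<M\}$, which is not empty. The ratio $v(x_j)/w_j$ is not minimal for $j\in J$. Hence the homogeneous coordinates $X_j$ $(j\in J)$ of the exceptional divisor vanish at the center of $v$.

The stratum that they define corresponds to the cone spanned by the primitive vectors $w$ and $e_j$ $(j\in J)$. This cone has multiplicity $\gcd\{w_i\mid i\notin J\}=M$. So the blow-up is singular along the stratum, a contradiction.
\end{proof}

The upper bounds rest on the next lemma. An $\bR$-ideal $\fc=\prod\fc_i^{e_i}$ on an affine space has \emph{degree at most $d$} if each $\fc_i$ is generated by polynomials of degree at most $d_i$, where $\sum e_id_i\leq d$. Its order at any point is then at most $d$.

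If the order at a closed point $q$ equals $d$, then $\fc$ is a cone with vertex $q$. This observation lies behind Hironaka's theory of the directrix \cite{H}. We show that the non-lc locus remains a cone as long as the order exceeds $d-1$.

\begin{lem}\label{cone}
Let $\fc$ be an $\bR$-ideal of degree at most $d$ on $\bA^c$ over an algebraically closed field. Let $q$ be a closed point with $\ord_q\fc>d-1$. Then every non-lc center of $(\bA^c,\fc)$ is contained in a non-lc center which is a cone with vertex $q$.
\end{lem}

\begin{proof}
Take coordinates $Y_1,\ldots,Y_c$ with origin $q$. Put $m_i=\ord_q\fc_i$ and $\delta_i=d_i-m_i$, so that
\begin{equation}\label{small}
\sum e_i\delta_i<1.
\end{equation}
Let $G$ have negative log discrepancy and center $C$. There is nothing to prove if $C=\{q\}$, so we may assume that $Y_1$ does not vanish identically on $C$.

The functions $u_l=Y_l/Y_1$ $(l\geq2)$ and $\tau=Y_1$ identify $\{Y_1\neq0\}$ with $X:=U\times\Gm$, where $U=\bA^{c-1}$. Divide the generators of $\fc_i$ by the unit $\tau^{m_i}$. We see that $\fc_i\cO_X$ is generated by elements
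\begin{equation}\label{gens}
f_0(u)+f_1(u)\tau+\cdots+f_{\delta_i}(u)\tau^{\delta_i}.
\end{equation}

The restriction of $v_G$ to the function field of $U$ is either trivial or a multiple of $v_H$ for a prime divisor $H$ over $U$ (see \cite[Lemma 4.1]{BHJ}).

Suppose that it is trivial. Then $C$ is a point of the generic fiber of $X\to U$. By (\ref{small}) and (\ref{gens}) we have $\ord_C\fc<1$, contrary to Corollary~\ref{restrict}(ii).

So the restriction is a multiple of some $v_H$. Choose a birational morphism $U'\to U$ from a smooth variety on which $H$ is a smooth divisor, with no other exceptional divisor. Put
$$X'=U'\times\Gm,\qquad D=H\times\Gm.$$
Since $v_G(\tau)=0$, the divisor $G$ has a center $Q$ on $X'$, lying over the generic point of $H$.

Write $\fc_i\cO_{X'}=I_D^{v_D(\fc_i)}\fc_i'$. The number $v_D(\fc_i)$ is the least value of $v_H$ on the coefficients of the generators (\ref{gens}). Hence, over the function field of $H$, the ideal $\fc'_i\cO_D$ contains a non-zero polynomial in $\tau$ of degree at most $\delta_i$. Therefore $\ord_Q\fc'\cO_D<1$.

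By Lemma~\ref{compare}, this is impossible if $a(D;X,\fc)\geq0$. Thus $a(D;X,\fc)<0$. The center of $D$ on $\bA^c$ is the closure of $C_U\times\Gm$, where $C_U$ is the closure of the image of $C\cap X$ in $U$. It is a cone with vertex $q$ containing $C$.
\end{proof}

\begin{prop}\label{span}
Let $\fc$ be as in Lemma~\ref{cone}. Let $Z$ be a non-empty set of closed points at each of which $(\bA^c,\fc)$ is not lc and $\fc$ has order greater than $d-1$. Then the affine span of $Z$ is contained in a non-lc center.
\end{prop}

\begin{proof}
Choose $q_0,\ldots,q_l\in Z$ with the same span as $Z$. Some non-lc center contains $q_0$. Suppose that a non-lc center contains the span of $q_0,\ldots,q_{i-1}$. Lemma~\ref{cone} with $q=q_i$ gives a non-lc center that contains the join of this span with $q_i$. Being closed, it contains the span of $q_0,\ldots,q_i$.
\end{proof}

\begin{exmp}
Let $\fc=\bigl(Y_1\cdots Y_c(1-Y_1-\cdots-Y_c)\bigr)^e$, and let $Z$ be the set of the $c+1$ vertices of this simplex. Then $Z$ spans $\bA^c$. The order of $\fc$ on $Z$ is $d-e$, where $d=e(c+1)$. The pair fails to be lc on $Z$ exactly when $e>1$. So the constant $1$ in Proposition~\ref{span} is optimal, and the non-lc hypothesis cannot be omitted.
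\end{exmp}

\section{Balanced blow-ups and general ideals}

\begin{defn}
Let $E$ be a prime divisor over a smooth variety $X$ whose center $P$ has codimension $c+1\geq2$. Let $t,y_1,\ldots,y_c$ be an RSP of $\cO_{X,P}$. Define coprime positive integers $r,s$ by
$$r:s=v_E(t):\min_i v_E(y_i).$$
The weighted blow-up with $\mathrm{wt}(t,y_1,\ldots,y_c)=(r,s,\ldots,s)$ is called a \emph{balanced blow-up} for $E$ with first parameter $t$.
\end{defn}

We fix some notation for a balanced blow-up $X'\to X$. Let $D$ be the exceptional divisor, $P'$ the center of $E$ on $X'$, and $K$ the residue field of $P$. Shrink $X$ so that $(t,y):X\to\bA^{c+1}$ is smooth, with fiber $W=\overline{\{P\}}$ over the origin. The variety
$$\widetilde X=\{t=\sigma^rT,\ y_i=\sigma^sY_i\}\subset X\times\bA^{c+2}_{\sigma,T,Y}$$
is smooth, and $\Gm$ acts on $(\sigma,T,Y)$ with weights $(-1,r,s,\ldots,s)$. The blow-up $X'$ is the quotient of $\widetilde X\setminus\{T=Y=0\}$. The divisor
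$$\widetilde D=\{\sigma=0\}=W\times\bA^{c+1}$$
is the affine cone over $D=W\times\bP(r,s,\ldots,s)$.

\begin{lem}\label{smooth}
The point $P'$ lies in the open set $\{TY_i\neq0\}$ for some $i$. Over this open set $\widetilde X$ is the product of $X'$ with $\Gm$, and $\widetilde D$ is the product of $D$ with $\Gm$. In particular $X'$ and $D$ are smooth at $P'$, and the proper transform of $\{t=0\}$ does not contain $P'$.
\end{lem}

\begin{proof}
The chart $\{T\neq0\}$ is generated over $\cO_X$ by the monomials $y^\alpha/t^l$ with $s|\alpha|\geq rl$. They have non-negative value, so $P'$ lies in this chart. If $v_E(y_i)$ is minimal, then $y_i^r/t^s$ has value $0$, so $Y_i\neq0$ at $P'$.

As $\gcd(r,s)=1$, some Laurent monomial in $T$ and $Y_i$ has weight $1$. It gives the product decomposition, and the remaining assertions follow.
\end{proof}

\begin{defn}\label{bad}
Let $\widetilde C\subset\widetilde D$ be the affine cone over $\overline{\{P'\}}$. Its geometric generic fiber over $W$ is a cone in $\bA^{c+1}_\ok$. Let
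$$Z\subset\bA^c_\ok$$
be the set-theoretic intersection of this cone with $\{T=1\}$. It is non-empty by Lemma~\ref{smooth}, and $\dim Z=\dim\overline{\{P'\}}-\dim W$. Let $B$ be the affine span of $Z$. If $B\neq\bA^c_\ok$, we call $B$ the \emph{bad subspace} of the blow-up.

For $0\neq f\in\cO_{X,P}$, let $\ini f\in K[T,Y]$ be its weighted initial form. For an ideal $\fb$, let $\ini\fb\subset\ok[Y]$ be generated by the polynomials $(\ini f)(1,Y)$ with $f\in\fb$ and $v_D(f)=v_D(\fb)$. For an $\bR$-ideal we do this factor by factor.
\end{defn}

Each $Y_i$ has weight $s$. Therefore
\begin{equation}\label{degree}
\ini\fb\ \text{ has degree at most }\ v_D(\fb)/s.
\end{equation}

\begin{defn}
Let $E$ be a prime divisor over $A$ centered at $0$. A \emph{balanced sequence} for $E$ is a chain
$$A_l\to\cdots\to A_1\to A_0=A$$
of balanced blow-ups, with exceptional divisors $E_j\subset A_j$, that satisfies the following conditions.
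\begin{enumerate}
\item[(1)] $A_{j+1}\to A_j$ is made at the center $P_j$ of $E$ on $A_j$.
\item[(2)] The first parameter at $P_0=0$ has value $v_E(\fm_0)$. For $j\geq1$, the first parameter at $P_j$ is a local equation of $E_j$.
\item[(3)] $E_l=E$.
\end{enumerate}
We write $Z_j\subset B_j\subset\bA^{c_j}$ for the sets attached to $A_j\to A_{j-1}$ in Definition~\ref{bad}.
\end{defn}

By Lemma~\ref{smooth} and induction, $A_j$ and $E_j$ are smooth at $P_j$, and $E_j$ is the only exceptional divisor of $A_j\to A$ through $P_j$. So the construction can be continued as long as $E_j\neq E$. It stops because $k_{E/A_j}$ strictly decreases. Thus balanced sequences always exist, and they depend only on $E$ and the chosen parameters.

Near $P_j$ we define the weak transform $\fa_{A_j}$ by
$$\fa\cO_{A_j}=I_{E_j}^{v_{E_j}(\fa)}\cdot\fa_{A_j},$$
and we put $\fa_{A_0}=\fa$.

\begin{defn}\label{general}
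A prime divisor $F$ is \emph{worse} than $E$ for $\fa$ if
$$a(F;A,\fa)\geq0\quad\text{and}\quad a(F;A,\fa)>a(E;A,\fa).$$
The $j$-th step of a balanced sequence is \emph{general} if $(\bA^{c_j},\ini\fa_{A_{j-1}})$ is lc at the generic point of $B_j$. This is automatic when there is no bad subspace.
\begin{enumerate}
\item[(1)] $\fa$ is \emph{general for $E$} if there is a balanced sequence in which the $j$-th step is general whenever $E_1,\ldots,E_j$ are all worse than $E$.
\item[(2)] $\fa$ is \emph{weakly general for $E$} if the same is required only for those $j$ with $Z_j$ finite.
\item[(3)] $(A,\fa)$ is a \emph{general pair} if $\fa$ is general for some prime divisor computing $\mld(0;A,\fa)$.
\item[(4)] $E$ is \emph{non-degenerate} if it has a balanced sequence with no bad subspace. In this case every $\bR$-ideal is general for $E$.
\end{enumerate}
\end{defn}

\begin{rem}
By Corollary~\ref{restrict}(ii), the $j$-th step is general if $\ord_{B_j}\ini\fa_{A_{j-1}}\leq1$. When $B_j$ is a hyperplane the two conditions are equivalent. This inequality is the kind of condition imposed on bad curves in \cite{I1}.
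\end{rem}

\section{Proofs of the main results}

We first estimate the order after one balanced blow-up. We keep the notation of Section 4.

\begin{lem}\label{drop}
Let $\fb$ be an $\bR$-ideal on $X$ with weak transform $\fb'$ near $P'$. Put
$$d=v_D(\fb)/s,\qquad \mu'=\ord_{P'}\fb'\cO_D.$$
Assume that $(D,\fb'\cO_D)$ is not lc at $P'$. Then $\mu'\leq d$. If moreover $(\bA^c_\ok,\ini\fb)$ is lc at the generic point of $B$, then $\mu'\leq d-1$.
\end{lem}

\begin{proof}
Let $\widetilde\fb$ be the restriction of $\sigma^{-v_D(\fb)}\fb\cO_{\widetilde X}$ to $\widetilde D=W\times\bA^{c+1}$. By the product decomposition of Lemma~\ref{smooth}, the variety $\widetilde C$ lies in a non-lc center of $(\widetilde D,\widetilde\fb)$, and $\widetilde\fb$ has order $\mu'$ along $\widetilde C$.

As $k$ is algebraically closed, both statements persist when the ground field is extended from $k$ to $\ok$. So at every closed point of $\widetilde C\otimes_k\ok$ the pair is not lc and has order at least $\mu'$.

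The geometric generic point of $W$ defines a closed point $\omega$ of $W\otimes_k\ok$. Consider the smooth subvariety
$$\{\omega\}\times\{T=1\}\simeq\bA^c_\ok.$$
It meets $\widetilde C\otimes_k\ok$ in $Z$, and the restriction of $\widetilde\fb$ to it is $\ini\fb$, whose factors are non-zero. Orders do not decrease under restriction. Together with Corollary~\ref{restrict}(i), this shows that at every closed point $q\in Z$,
$$(\bA^c_\ok,\ini\fb)\text{ is not lc at }q\qquad\text{and}\qquad\ord_q\ini\fb\geq\mu'.$$

By (\ref{degree}) we get $\mu'\leq d$. If $\mu'>d-1$, then Proposition~\ref{span} shows that $B$ lies in a non-lc center.
\end{proof}

Now fix a balanced sequence for $E$ and put
$$\mu_0=\ord_0\fa,\qquad\mu_j=\ord_{P_j}\fa_{A_j}\cO_{E_j}\quad(j\geq1).$$
Let $(r_j,s_j,\ldots,s_j)$ be the weights of the $j$-th step. Then
\begin{equation}\label{link}
v_{E_j}(\fa_{A_{j-1}})\leq s_j\,\mu_{j-1}.
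\end{equation}
For $j=1$ this holds because $r_1\leq s_1$. For $j\geq2$, the divisor $E_{j-1}$ is defined by $t=0$. A function whose restriction to it has order $m$ has a term of degree $m$ in $y$ alone, so its weight is at most $s_jm$.

The following count holds for every $\bR$-ideal.

\begin{prop}\label{count}
Suppose that $E_1,\ldots,E_n$ are all worse than $E$ for $\fa$, where $n\geq1$. Let $g$ be the number of general steps among the first $n$. Then
$$1<\mu_n\leq\ord_0\fa-g.$$
\end{prop}

\begin{proof}
By Lemma~\ref{compare}, for $1\leq j\leq n$ the pair $(E_j,\fa_{A_j}\cO_{E_j})$ is not lc at $P_j$, and $\mu_j>1$. Lemma~\ref{drop} and (\ref{link}) give $\mu_j\leq\mu_{j-1}$. If the $j$-th step is general, they give $\mu_j\leq\mu_{j-1}-1$.
\end{proof}

In the proofs below, $E_0$ denotes the exceptional divisor of the usual blow-up of $0$. It is obtained by one weighted blow-up, and $a(E_0;A,\fa)=N-\ord_0\fa$. Since $E$ is not worse than itself, a balanced sequence cannot end while all its divisors are worse than $E$.

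\begin{proof}[\bf Proof of Theorem~\ref{main}]
Put $n=\max\{1,N-1-\lfloor a\rfloor\}$, and take a sequence as in Definition~\ref{general}(1). If one of $E_0,\ldots,E_n$ is not worse than $E$, it is the required divisor.

Otherwise $\ord_0\fa<N-a$, and the first $n$ steps are general. Proposition~\ref{count} gives
$$1<N-a-n\leq1,$$
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{maincor}]
Let $E$ compute the mld, with $\fa$ general for $E$. If the mld is non-negative, apply Theorem~\ref{main}.

Otherwise $a(E;A,\fa)<0$. Suppose that $E_0,\ldots,E_{N-1}$ all have non-negative log discrepancy. Then they are worse than $E$ and $\ord_0\fa\leq N$. Proposition~\ref{count} gives $1<N-(N-1)$, which is false. So one of these divisors computes the mld.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{uniform}]
Let $n$ be the asserted bound. We first find a balanced sequence with the following property.
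\begin{quote}
$(*)$ For every $\fa$, some $E_j$ with $0\leq j\leq n$ is not worse than $E$.
\end{quote}
In case (i), a sequence with no bad subspace has this property by Proposition~\ref{count}.

In case (ii), start with the usual blow-up. It is balanced, since we may choose parameters that all have value $v_E(\fm_0)$. Every later center has codimension $2$, until $E$ appears. At each such center $P_j$, choose the second parameter $y$ with $v_E(y)$ maximal. This is possible because $v_E(y)\leq k_{E/A_j}+1$.

Suppose that $E_1,\ldots,E_n$ are all worse than $E$. Then $\mu_0\leq N$ and $\mu_1\leq\mu_0/d$. For $2\leq j\leq n$, the point $P_j$ is a closed point of $\bP(r_j,s_j)$ over the residue field $K$ of $P_{j-1}$, and $TY\neq0$ there. It is defined by an irreducible weighted homogeneous polynomial $\pi\in K[T,Y]$, monic in $Y$.

If $\deg_Y\pi=1$, then $r_j=1$ and $\pi=Y-\gamma T^{s_j}$ with $\gamma\in K$. Lift $\gamma$ to $\widetilde\gamma$ in the local ring. Then $v_E(y-\widetilde\gamma t^{s_j})>v_E(y)$, contrary to the choice of $y$. Hence $\deg_Y\pi\geq2$.

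The number $\mu_j$ is the multiplicity of $\pi$ in the initial forms of $\fa_{A_{j-1}}$. Comparing degrees in $Y$ and using (\ref{link}), we get $2\mu_j\leq\mu_{j-1}$. Thus
$$1<\mu_n\leq\frac{N}{2^{n-1}d}\leq1.$$
This contradiction proves $(*)$.

It remains to make the divisor independent of $\fa$. For $\lambda=l!$ with $l$ large, let $\fq_\lambda$ be the ideal of functions with $v_E\geq\lambda$. Then $v_E(\fq_\lambda)=\lambda$, so $E$ has log discrepancy $0$ for $\fq_\lambda^{(k_E+1)/\lambda}$. By $(*)$, a single $F\in\{E_0,\ldots,E_n\}$ satisfies
$$v_F(\fq_\lambda)\geq\theta\lambda,\qquad\text{where }\theta=\frac{k_F+1}{k_E+1},$$
for infinitely many $l$.

Let $0\neq f\in\fm_0$. For $l$ large we have $f^{\lambda/v_E(f)}\in\fq_\lambda$. Hence $v_F(f)\geq\theta\,v_E(f)$. Moreover $\theta\leq1$: the center of $E$ on the model carrying $F$ is a smooth point lying on $F$, so $k_E\geq k_F$. For every $\fa$ with $a(E;A,\fa)\geq0$ we conclude that
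$$a(F;A,\fa)\leq\theta\cdot a(E;A,\fa)\leq a(E;A,\fa).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{weak}]
We may assume that $E_0$ is worse than $E$, so that $\ord_0\fa\leq N$. Take a sequence as in Definition~\ref{general}(2), and suppose that $E_1,\ldots,E_n$ are all worse than $E$.

Each step with $\dim Z_j>0$ raises the dimension of the center. Since $E_n\neq E$, the center $P_n$ has dimension at most $N-2$. So there are at most $N-2$ such steps. The other steps are general, and by Proposition~\ref{count} there are at most $N-2$ of them. Thus $n\leq2N-4$, and some $E_j$ with $j\leq2N-3$ is not worse than $E$.
\end{proof}

For the lower bound we use a divisor over the space of complete collineations, the classical resolution of the ideals of minors \cite{V}. We verify the properties we need directly, by Gaussian elimination.

\begin{proof}[\bf Proof of Theorem~\ref{lower}]
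Put $m=\lfloor\sqrt N\rfloor\geq2$. Take as coordinates of $A=\bA^N$ the entries of an $m\times m$ matrix $M=(x_{il})$ and $N-m^2$ further variables $u_\nu$. Over the function field write
$$M=L\cdot\mathrm{diag}(d_1,\ldots,d_m)\cdot U,$$
with $L$ unipotent lower triangular and $U$ unipotent upper triangular. The leading principal minors of $M$ are $H_j=d_1\cdots d_j$.

The $N$ functions $d_j$, $L_{il}$ $(i>l)$, $U_{il}$ $(i<l)$ and $u_\nu$ identify $A$ birationally with a torus. Let $E$ be the toric divisor with
$$v_E(d_j)=j,\qquad v_E(u_\nu)=1,\qquad v_E(L_{il})=v_E(U_{il})=0.$$
It is centered at $0$.

Let $I_j$ be the ideal of $j\times j$ minors of $M$. The matrices $L$ and $U$ are invertible over the valuation ring of $E$, so
$$v_E(I_j)=h_j:=j(j+1)/2.$$
Choose a common multiple $\lambda$ of the $h_j$, and define
$$\fb=\sum_{j=1}^m I_j^{\lambda/h_j}+\sum_\nu(u_\nu^\lambda),\qquad
\alpha=k_E+1,\qquad\fa=\fb^{\alpha/\lambda}.$$
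Then $a(E;A,\fa)=0$.

\medskip\noindent
{\bf Step 1.} \emph{The pair is lc. Every divisor of log discrepancy $0$ is the image of $E$ under a permutation of the rows and the columns of $M$.}

One step of elimination writes
$$M=\begin{pmatrix}d_1&d_1\,\mathbf r\\ d_1\,\mathbf c&d_1\,\mathbf c\,\mathbf r+M^{(1)}\end{pmatrix},$$
where $\mathbf r$ is a row, $\mathbf c$ is a column and $M^{(1)}$ is the Schur complement. The Jacobian of this substitution is $\pm d_1^{2(m-1)}$. Iterating, we find that the standard volume form of $A$ is $\pm\Theta\eta$, where $\eta$ is the invariant volume form of the torus and
$$\Theta=H_1^2\cdots H_{m-1}^2H_m\cdot\prod_\nu u_\nu\cdot\prod_{i>l}L_{il}\cdot\prod_{i<l}U_{il}.$$
Hence every prime divisor $G$ over $A$ satisfies
\begin{equation}\label{toric}
k_G+1=v_G(\Theta)+(\ord_G\eta+1).
\end{equation}

The last term is the log discrepancy of $G$ for a smooth complete toric variety with its full boundary. It is non-negative, and it vanishes exactly when $G$ is toric. Indeed, a divisor of log discrepancy $0$ is centered at a stratum on every such model, and it is reached by blowing up its centers repeatedly \cite[Corollary 2.11 and Lemma 2.22]{Ko}. In particular $\alpha=v_E(\Theta)$.

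The ideal $\fb$ is invariant under permutations of rows and columns. Given $G$, we may therefore permute them so that at each stage of the elimination the pivot has the least $v_G$-value among the remaining entries. Then $v_G(L_{il})\geq0$ and $v_G(U_{il})\geq0$.

Put $\beta=v_G(\fb)/\lambda$. We have $v_G(H_j)\geq\beta h_j$ and $v_G(u_\nu)\geq\beta$. By (\ref{toric}),
$$k_G+1\geq\beta\,v_E(\Theta)=v_G(\fa).$$
If equality holds, then $G$ is toric and $v_G=\beta v_E$ on all the torus coordinates. So $G=E$, which proves Step 1.

By symmetry, it is now enough to bound the number of blow-ups needed to obtain $E$.

\medskip\noindent
{\bf Step 2.} \emph{At least $m$ weighted blow-ups are needed to obtain $E$.}

Put $t=d_1=x_{11}$. Let $M^{(j)}$ be the Schur complement of size $m-j$ after $j$ steps of elimination, with $M^{(0)}=M$. Consider the systems
$$\mathbf z_0=(x_{il},\,u_\nu),\qquad
\mathbf z_j=(t,\ \text{entries of }M^{(j)}/t^j)\quad(1\leq j\leq m-1).$$
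All their members have $v_E$-value $1$.

The residue field of $E$ is purely transcendental over $k$ in the residues of the functions $u_\nu/t$, $d_i/t^i$ $(i\geq2)$, $L_{il}$ and $U_{il}$. Put $K_0=k$. For $j\geq1$, let $K_j$ be generated by the residues of the $u_\nu/t$, of the $d_i/t^i$ with $i\leq j$, of the first $j$ columns of $L$, and of the first $j$ rows of $U$.

The residue of $M^{(j)}/t^{j+1}$ is that of the rank one matrix
\begin{equation}\label{rankone}
\frac{d_{j+1}}{t^{j+1}}\,\bigl(L_{i,j+1}\,U_{j+1,l}\bigr)_{i,l>j}.
\end{equation}
So the residues of the members of $\mathbf z_j/t$ are distinct monomials in elements that are algebraically independent over $K_j$. They are therefore linearly independent over every algebraic extension of $K_j$.

Suppose that $E$ is obtained by $n<m$ weighted blow-ups. Let $S_0,\ldots,S_{n-1}$ be the regular local rings that are blown up, after any of the extensions allowed in Definition~\ref{wbu}. Let $\overline v$ be the valuation of the last exceptional divisor. It is centered at the maximal ideal of each $S_j$, and it restricts to a multiple of $v_E$. We prove by induction on $j$:
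\begin{quote}
$(\dagger_j)$ The system $\mathbf z_j$ is an RSP of $S_j$, and the residue field $K_j'$ of $S_j$ is algebraic over $K_j$.
\end{quote}

This is clear for $j=0$. Assume $(\dagger_j)$, where $j\leq n-1\leq m-2$. By the linear independence above, every element of order one in $S_j$ has value $\overline v(t)$. The center of $\overline v$ on the next blow-up is a regular point. By Lemma~\ref{forced}, this blow-up is the usual one.

In its $t$-chart, the exceptional divisor is an affine space over $K_j'$. Its coordinates are the ratios of the other members of $\mathbf z_j$ to $t$. By (\ref{rankone}), the center of $\overline v$ is the generic point of the locus where $M^{(j)}/t^{j+1}$ has rank one.

At this point, an RSP is formed by $t$ and the entries of the Schur complement $M^{(j+1)}/t^{j+1}$. This is the system $\mathbf z_{j+1}$. The residue field is $K_j'K_{j+1}$, which is algebraic over $K_{j+1}$. Completion and algebraic extension of the coefficient field preserve these properties. This proves $(\dagger_{j+1})$ when $j<n-1$.

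For $j=n-1$, the same computation shows that the center of $\overline v$ on the last blow-up has codimension $1+(m-n)^2\geq2$. This is absurd, because $\overline v$ is the valuation of the exceptional divisor of that blow-up.

\medskip\noindent
{\bf Step 3.} \emph{The pair is general.}

Apply the computation of Step 2 to $v_E$ itself, with no extensions. It shows that the usual blow-ups at the successive centers of $E$ form a balanced sequence of length $m$, with first parameter $t$ at each step. The linear independence of the residues of $\mathbf z_j/t$ over $\overline{K_j}$ says precisely that there is no bad subspace. So $E$ is non-degenerate. Since $E$ computes the mld, $(A,\fa)$ is a general pair.
\end{proof}

\end{document}
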